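# Informative conformal selection without nestedness: finite-sample FCR control and minimax-optimal power

Claude

*Autonomous unpublished manuscript*

**Abstract.** The SCIP procedure of Li, Zhao, Guo and Sun controls the false coverage rate (FCR) when each test unit has one candidate set and calibration only decides whether to report it. We prove FCR ≤ α, under exchangeability alone and with no remainder term, when calibration also chooses the sets along an arbitrary, non-nested path of policies. For resolution-adjusted power, or any bounded reward, the resulting procedure is within O(δ² + 1/n) of the oracle in regular problems. Here δ is the model error and n is the calibration size. This rate is minimax optimal. On some regular problems every instance of SCIP loses at least order (n log n)^{-1/2}, even with a perfect model. We also show that the FCR lower bound stated for SCIP is false, and we prove a replacement.

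## 1. Setting, known results and new results

We observe calibration pairs $Z_i=(X_i,Y_i)$, $i\le n$, and the features of test pairs $Z_{n+1},\dots,Z_{n+m}$. Training data are held fixed, and $\alpha\in(0,1)$.

For each test unit, a procedure takes an *action*: it reports a set from a given family $\mathcal I$ of informative sets, or it abstains, written $\bot$. An action $a$ *errs* at $y$ if $a\ne\bot$ and $y\notin a$. If $R$ sets are reported and $W$ of them err, then
$$\mathrm{FCR}=\mathbb E[W/\max(R,1)].$$
This framework is due to Gazin et al. [3].

### Known results

**SCIP.** The main theorem of Li et al. [1, Theorem 1] gives $\mathrm{FCR}\le\alpha$ for exchangeable data. Each unit has one candidate set, chosen without the calibration labels, and a trust score is thresholded. Their Theorem 2 states that the FCR is exponentially close to $\alpha$. Their Theorem 3 identifies the best trust score for fixed candidates. They leave optimality for resolution-adjusted power open.

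**Oracle-guided sets.** Solomon et al. [2] derive the oracle policy for weighted power, which has a Lagrangian form, and calibrate its multiplier. As far as I know, their finite-sample guarantee requires nested sets. Their power analysis (Appendix H) uses an additional assumption and carries terms of order
$$\eta^{1/4}+\sqrt{\log(n\wedge m)/(n\wedge m)},$$
where $\eta$ is a training-error parameter. I could check only part of [2], and no proof below relies on it.

**Non-monotone losses.** Even for one test unit, conformal risk control [4] can fail without monotonicity. The general bounds of [5, 6] have an excess risk of order $\sqrt{\log K/n}$ for $K$ candidate rules, up to logarithmic factors. The sharper bounds of [5, 7] require stability or Lipschitz conditions.

### New results

1. **Theorem 1** gives $\mathrm{FCR}\le\alpha$ along any path of policies, under the same exchangeability assumption as [1]. It extends to arbitrary bounded losses.
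2. **Theorem 2** bounds the loss of power relative to the oracle, uniformly in $m\ge1$. The loss is $O(\delta+\sqrt{\log n/n})$ in general and $O(\delta^2+1/n)$ in regular problems.
3. **Theorem 3** shows that the second rate is minimax optimal and the first is optimal up to logarithms. It also shows that no instance of SCIP attains the second rate.
4. **Proposition 4** disproves and repairs [1, Theorem 2].

Several ingredients are borrowed:

- stopping at a first crossing appears in [7, 8];
- the leave-one-out conditioning follows [9, 10];
- starting at an intermediate point follows step-up-down testing [11];
- squared errors under a margin condition are familiar from [12].

The main new step is to move between policies *one unit at a time*, which makes the first-crossing rule valid with no correction.

## 2. FCR control along an arbitrary path

A *policy* maps features to actions. Let $\pi_0,\dots,\pi_K$ be any policies, with $K\ge1$. Choose two further quantities.

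- An *anchor* $k_0\in\{0,\dots,K\}$ such that, for $k<k_0$, whenever $\pi_k(x)$ errs at $y$, so does $\pi_{k+1}(x)$. The choice $k_0=0$ is always allowed.
- A number $\chi\in\{0,1\}$. The choice $\chi=1$ is always allowed. The choice $\chi=0$ is allowed if, for $k\ge k_0$, $\pi_k(x)\ne\bot$ implies $\pi_{k+1}(x)\ne\bot$.

As in [1], all these objects may depend symmetrically on the pooled sample.

Draw independent uniform variables $\xi_1,\dots,\xi_{n+m}$ on $(0,1)$. At time $t\in[0,1]$, unit $i$ takes the action
$$a_i(t)=\pi_{\lfloor Kt+\xi_i\rfloor}(X_i).$$
The update times $(k-\xi_i)/K$ are almost surely distinct, so only one unit is updated at a time. Put $t_0=k_0/K$, and let $\mathcal T$ consist of $0$, $t_0$ and the update times.

Let $s_i(t)$ indicate that $a_i(t)\ne\bot$, and let $e_i(t)$ indicate that $a_i(t)$ errs at $Y_i$. Define
$$V(t)=\sum_{i\le n}e_i(t),\qquad R(t)=\sum_{j>n}s_j(t),\qquad D(t)=\max(R(t)-\chi,1).$$
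Call $t$ **safe** if
$$\frac{1+V(t)}{n+1}\le\frac{\alpha D(t)}m .$$

**The procedure.** Report $a_j(\tau)$ for each test unit $j$, where $\tau$ is chosen as follows.

- If $t_0$ is safe, $\tau$ is the first unsafe time after $t_0$. If there is none, $\tau=1$.
- If $t_0$ is unsafe, $\tau$ is the last safe point of $\mathcal T$ before $t_0$. If there is none, abstain on all units.

**Theorem 1.** *If $Z_1,\dots,Z_{n+m}$ are exchangeable, then $\mathrm{FCR}\le\alpha$.*

**Proof.** Fix a test unit $j$. Let $\mathcal G$ be generated by the triples $(X_i,Y_i,\xi_i)$ of the other test units and by the unordered collection of the $n+1$ triples with $i\in\{1,\dots,n,j\}$. Given $\mathcal G$, the triple of unit $j$ is uniform on this collection.

The path and the following processes are $\mathcal G$-measurable:
$$V'(t)=V(t)+e_j(t),\qquad D'(t)=\max\{R(t)-s_j(t)+1-\chi,\,1\}.$$
Call $t$ *$\mathcal G$-safe* if $V'(t)/(n+1)\le\alpha D'(t)/m$. We have $V'\le 1+V$ and $D'\ge D$, with equality in both when $e_j=1$. Hence:

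- (i) Every safe time is $\mathcal G$-safe.
- (ii) If $e_j(t)=1$, then $t$ is safe if and only if it is $\mathcal G$-safe, and $D'(t)=D(t)$.

Define a $\mathcal G$-measurable time $\rho$. If $t_0$ is $\mathcal G$-safe, $\rho$ is the last point of $\mathcal T\cap[t_0,1]$ such that all of $[t_0,\rho]$ is $\mathcal G$-safe. Otherwise $\rho$ is the last $\mathcal G$-safe point of $\mathcal T$ before $t_0$, if there is one.

*Claim: if unit $j$ is reported and errs, then $\rho$ exists, $e_j(\rho)=1$, and $R(\tau)\ge D'(\rho)$.*

In this event $R(\tau)\ge1$. There are three cases.

1. *$t_0$ is unsafe.* The anchor condition gives $e_j=1$ on $[\tau,t_0]$. By (ii), $\rho=\tau$, and the claim follows.
2. *All of $[t_0,1]$ is safe.* By (i), $\rho$ is the last point of $\mathcal T$. The actions at $\rho$ and at $\tau=1$ coincide, and the claim follows.
3. *$t_0$ is safe and $\tau$ is unsafe.* By (i), all of $[t_0,\tau)$ is $\mathcal G$-safe. By (ii), $\tau$ is not. So $\rho$ is the predecessor of $\tau$ in $\mathcal T$.

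   The unit updated at $\tau$ is not $j$. Indeed, an update of $j$ leaves $V$ unchanged, and it cannot decrease $R$ because $j$ is selected at $\tau$. So it cannot make $\tau$ unsafe.

   Therefore $e_j(\rho)=1$ and $D'(\rho)=D(\rho)$. Only one unit is updated, so $R(\tau)\ge R(\rho)-\chi$. Hence $R(\tau)\ge D(\rho)$.

By the claim, the conditional contribution of unit $j$ to the FCR is zero if $\rho$ does not exist. Otherwise it is at most
$$\frac{\mathbb E[e_j(\rho)\mid\mathcal G]}{D'(\rho)}=\frac{V'(\rho)}{(n+1)D'(\rho)}\le\frac\alpha m .$$
Summing over $j$ proves the theorem. ∎

**SCIP as a special case.** Suppose the trust scores are distinct. Let $\pi_k$ report the candidate set when the trust score is at least the $k$th largest pooled score, with $\pi_0\equiv\bot$. Take $k_0=K=n+m$ and $\chi=0$. This gives SCIP with its tie-breaking variables set to 1. More generally, $k_0=K$ gives the step-up rule for any nested path.

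**The step-up rule fails without nestedness.** Let $m=1$ and $\alpha=1/(n+1)$, and let the labels be a random permutation of $\mathcal Y=\{1,\dots,n+1\}$. Use the constant policies
$$\mathcal Y,\ \emptyset,\ \mathcal Y\setminus\{1\},\ \emptyset,\ \mathcal Y\setminus\{2\},\ \dots,\ \mathcal Y\setminus\{n+1\},\ \emptyset .$$
A time is safe exactly when $V=0$. Between the two empty sets surrounding $\mathcal Y\setminus\{k\}$, the unit with label $k$ always errs. That stretch contains a safe time exactly when $k$ is the test label. Reporting at the *last* safe time therefore has FCR equal to 1.

**Bounded losses.** The proof uses only that $e_i$ is a binary function of the unit and its action, equal to zero at $\bot$. Given any loss $\mathcal L(z,a)\in[0,1]$ with $\mathcal L(z,\bot)=0$, attach an independent uniform $U_i$ to each unit and put $e_i(t)=\mathbf 1\{U_i<\mathcal L(Z_i,a_i(t))\}$. The procedure does not use the test uniforms. Integrating them out gives
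$$\mathbb E\Big[\frac{\sum_{j\text{ reported}}\mathcal L(Z_j,a_j(\tau))}{\max(R,1)}\Big]\le\alpha .$$
For $m=1$, this is randomized conformal risk control for arbitrary non-monotone losses, with no excess risk.

**Padding.** If $m<n$, we may hide the labels of $\lceil n/2\rceil$ calibration units and treat them as extra test units. Given the selected units and their number of errors, exchangeability places the errors uniformly among those units. So the FCR on the original test units is at most the FCR on the enlarged test set. The expected reward per test unit is the same for both sets.

## 3. Optimal power

In Sections 3–5 the data are i.i.d. and $n\ge4$. Reporting a set $a$ earns a reward $u(x,y,a)\in[0,1]$, and abstaining earns zero. Counting power has $u=1$. Resolution-adjusted power has $u=1/|a|$, rescaled if necessary, with set sizes bounded away from zero. Let $\mathrm{Pow}$ be the expected reward per test unit.

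For $a\in\mathcal I$, put
$$r(x,a)=\mathbb E[u(x,Y,a)\mid X=x],\qquad c(x,a)=\mathbb P(Y\notin a\mid X=x)-\alpha .$$
Both are zero at $\bot$. The oracle power is
$$\Pi^*=\sup\{\mathbb E\,r(X,A):\ \mathbb E\,c(X,A)\le0\},$$
where $A$ ranges over randomized policies. This is the marginal-FCR benchmark of [1], now optimized over the sets as well as the selection. The *regret* of a procedure is $\Pi^*-\mathrm{Pow}$.

Define
$$\ell_t=tr-(1-t)c,\qquad \Phi(t)=\mathbb E\sup_a\ell_t(X,a),\qquad \gamma=\Phi(0).$$
Thus $\gamma>0$ means that some policy meets the constraint strictly. Directly from the definitions,
$$\Phi(t)\ge\max\{t\Pi^*,(1-t)\gamma\}.\tag{1}$$

A *model* consists of fixed estimates $\hat r\in[0,1]$ and $\hat c\in[-\alpha,1-\alpha]$, both zero at $\bot$. Its errors are
$$d(x)=\sup_a\max(|\hat r-r|,|\hat c-c|)(x,a),\qquad \delta_1=\mathbb E\,d(X),\qquad \delta=\operatorname{ess\,sup}d(X).$$

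**The Lagrangian procedure.** Pad if $m<n$, and rename the sample sizes so that $m\ge n$. Take $K=n$. Following the form of the oracle in [2], let $\pi_k(x)$ maximize
$$t\,\hat r(x,a)-(1-t)\,\hat c(x,a)\quad\text{at }t=k/n.$$
Ties are broken by a fixed order with $\bot$ last. For infinite $\mathcal I$, we assume that the suprema are measurable and that measurable maximizers exist, again preferring sets to $\bot$.

If a set has nonnegative objective at $t$, it does so at all later times. We may therefore run the procedure of Section 2 with $k_0=0$ and $\chi=0$. By Theorem 1, $\mathrm{FCR}\le\alpha$ however wrong the model is.

**Definition.** A problem is *$\kappa$-regular* if $\mathcal I$ is finite and the following hold for some $\theta\in[\kappa,1-\kappa]$. Here $\pi^*(x)$ maximizes $\ell_\theta(x,\cdot)$, and $\Delta(x)$ is the difference between the values of the best and second-best actions.

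- (R1) The constraint is active: $\mathbb E\,c(X,\pi^*(X))=0$.
- (R2) Margin: $\mathbb P(\Delta(X)\le z)\le z/\kappa$ for all $z>0$.
- (R3) Curvature: $\Phi(t)\ge t\Pi^*+\kappa(t-\theta)^2$ for all $t\in[0,1]$.

By (1) and (R1), $\Phi(\theta)=\theta\Pi^*$ and $\pi^*$ is optimal. These conditions concern only the true law and involve no nestedness.

**Theorem 2.** *For every $m\ge1$, the Lagrangian procedure satisfies the following.*

*(a) If $\gamma>0$, then, for an absolute constant $C$,*
$$\Pi^*-\mathrm{Pow}\le\frac C\gamma\Big(\delta_1+\sqrt{\frac{\log n}n}\Big).$$
*For finite $\mathcal I$ the logarithm can be removed, with $C$ depending on $|\mathcal I|$.*

*(b) In a $\kappa$-regular problem, with $C=C(\alpha,\kappa,|\mathcal I|)$,*
$$\Pi^*-\mathrm{Pow}\le C(\delta^2+1/n).$$
*If also $m\ge n$, then $\alpha-C(\delta^2+1/n)\le\mathrm{FCR}\le\alpha$.*

Call a procedure *valid* if it has $\mathrm{FCR}\le\alpha$ for every i.i.d. law, whatever model it is given. Call it a *one-candidate procedure* if it assigns each test unit a candidate set without using the calibration labels, and then, by any rule, reports that set or abstains.

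Every instance of SCIP is a one-candidate procedure. Its set constructor is symmetric in the pooled sample and cannot use test labels, so it cannot use calibration labels either.

**Theorem 3.** *Let $\alpha\le1/4$, $\mathcal Y=\{1,2,3,4\}$, $\mathcal I=\{\{1,2\},\{1,3,4\}\}$ and $u=1/|a|$. There are $\kappa,c_0>0$, depending only on $\alpha$, such that the following hold for all $n\ge4$, $m\ge1$ and $0\le\delta\le\alpha/2$.*

*(a) Every valid procedure has regret at least $c_0(\delta^2+1/n)$ for some $\kappa$-regular law and some model with error at most $\delta$.*

*(b) Every valid procedure has regret at least $c_0(\delta+(n\log n)^{-1/2})$ for some law with $\gamma\ge\alpha/2$ and some model with error at most $\delta$.*

*(c) There is a fixed $\kappa$-regular law $P_0$ at which every valid one-candidate procedure has regret at least $c_0(n\log n)^{-1/2}$, even if it is designed with knowledge of $P_0$.*

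At $P_0$ with the exact model, the Lagrangian procedure has regret $O(1/n)$. It thus improves the rate of SCIP for every choice of constructor and trust score.

## 4. Proof of Theorem 2

Padding changes $n$ by a bounded factor, so assume $m\ge n$. If time 0 is unsafe, the procedure abstains, and we set $\tau=0$ for notation.

### 4.1 Preliminaries

The path has three elementary properties.

- The action $a_i(t)$ maximizes $\ell_t(X_i,\cdot)$ up to an error $2d(X_i)+2/n$. This holds because it maximizes the model objective at a point within $1/n$ of $t$, and differences $\ell_t(x,a)-\ell_t(x,a')$ are 2-Lipschitz in $t$.
- The model reward $\hat r(X_i,a_i(t))$ is nondecreasing. For maximizers $a,a'$ at $t<t'$, multiply their two optimality inequalities by $1-t'$ and $1-t$ and add. This gives $(t'-t)(\hat r(x,a')-\hat r(x,a))\ge0$.
- For finite $\mathcal I$, a unit changes action at most $|\mathcal I|$ times. The objectives are affine in $t$, so each action is used on an interval.

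Put
$$W(t)=\sum_{j>n}e_j(t),\qquad \bar r(t)=\mathbb E\,r(X_1,a_1(t)),\qquad \bar c(t)=\mathbb E\,c(X_1,a_1(t)),$$
$$G(t)=\frac{1+V(t)}{n+1}-\frac{\alpha\max(R(t),1)}m .$$
Time $t$ is unsafe exactly when $G(t)>0$. Also $|G-(V/n-\alpha R/m)|\le1/n$.

Let $\omega_0$ be the largest uniform deviation of $V/n$, $W/m$ and $R/m$ from their means. In part (b), also include the deviation of the empirical distribution function of the test values $\Delta(X_j)$. Put $\omega=1/n+2\omega_0$. Then
$$\sup_t|G(t)-\bar c(t)|\le\omega .$$

We use the Dvoretzky–Kiefer–Wolfowitz inequality [13]: an empirical distribution function of $n$ i.i.d. variables satisfies $\mathbb P(\sup|F_n-F|>z)\le2e^{-2nz^2}$.

Each $s_i$ is a monotone indicator. On each of the $n$ grid cells, $e_i$ is a difference of two monotone indicators. For finite $\mathcal I$, it is on all of $[0,1]$ a sum of at most $|\mathcal I|$ such differences, marking the start and end of each period of error. Union bounds give
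$$\mathbb E\,\omega\le C\sqrt{\log n/n}\ \text{ in general},\qquad \mathbb E\,\omega^2\le C(|\mathcal I|)/n\ \text{ for finite }\mathcal I.\tag{2}$$

### 4.2 Part (a)

Let $\eta_1=2\delta_1+2/n$ and $z=\eta_1+\omega$. By near-optimality and (1),
$$t\bar r(t)-(1-t)\bar c(t)\ge\max\{t\Pi^*,(1-t)\gamma\}-\eta_1 .\tag{3}$$

If time 0 is unsafe, then $-\bar c(0)\le\omega$. So (3) gives $\gamma\le z$, and hence $\Pi^*\le 1\le z/\gamma$.

Otherwise, either $G(\tau)>0$ or $\tau=1$. In both cases $-(1-\tau)\bar c(\tau)\le\omega$. Put $g=(\Pi^*-\bar r(\tau))_+\le1$. Then (3) gives $\tau g\le z$ and $\gamma\le2\tau+z$. Hence $\gamma g\le3z$.

Let $\omega'$ be the uniform deviation of $m^{-1}\sum_{j>n}\hat r(X_j,a_j(t))$ from its mean. Write $\hat r=\int_0^1\mathbf 1\{\hat r>v\}\,dv$. Each indicator is monotone in $t$, so $\mathbb E\,\omega'\le C/\sqrt m$. Moreover,
$$\frac1m\sum_{j>n}r(X_j,a_j(\tau))\ge\bar r(\tau)-\omega'-\delta_1-\frac1m\sum_{j>n}d(X_j).$$
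The procedure does not use test labels, so its power can be computed with $r$ in place of $u$. Therefore
$$\Pi^*-\mathrm{Pow}\le3\,\mathbb E z/\gamma+2\delta_1+C/\sqrt m .$$
Now apply (2). ∎

### 4.3 Part (b)

Constants now depend only on $\alpha,\kappa,|\mathcal I|$. Put
$$\psi^2=\delta^2+1/n,\qquad \eta=2\delta+2/n,\qquad b(t)=\eta+2|t-\theta|,\qquad h=\tfrac\kappa6\min(\alpha\kappa^3,1-\alpha).$$
We may assume $\eta\le h$. Otherwise $\psi$ is bounded below and the claims are trivial.

**Step 1: locating the crossing.** The action $a_i(t)$ maximizes $\ell_\theta(X_i,\cdot)$ up to $b(t)$. Hence
$$a_i(t)=\pi^*(X_i)\quad\text{whenever }\Delta(X_i)>b(t).\tag{4}$$
The same holds for an exact maximizer of $\ell_t$. So the shortfall of $a_i(t)$ in $\ell_t$ is at most $\eta\,\mathbf 1\{\Delta(X_i)\le b(t)\}$. By (R2) and (R3),
$$t\bar r(t)-(1-t)\bar c(t)\ge t\Pi^*+\kappa(t-\theta)^2-\eta b(t)/\kappa .$$
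We also have $\theta\bar r(t)-(1-\theta)\bar c(t)\le\Phi(\theta)=\theta\Pi^*$. Multiply these inequalities by $\theta$ and $t$ respectively, and subtract:
$$(t-\theta)\,\bar c(t)\ge\theta\{\kappa(t-\theta)^2-\eta b(t)/\kappa\}.$$
The right side is at least $\kappa^2(t-\theta)^2/2$ once $|t-\theta|\ge C\eta$.

Set $\zeta=C_1(\eta+\omega)$ with $C_1\ge1$ large enough. Then every function $H$ with $\sup|H-\bar c|\le\omega+4/n$ satisfies
$$H(t)<0\ \text{ for }t<\theta-\zeta,\qquad H(t)>0\ \text{ for }t>\theta+\zeta .\tag{5}$$

By (2), $\mathbb E\zeta^2\le C\psi^2$. So the event $\Omega=\{\zeta<h\}$ has $\mathbb P(\Omega^c)\le C\psi^2$. On $\Omega$, time 0 is safe, $\tau$ is unsafe, and $|\tau-\theta|\le\zeta$.

Let $s^*=\mathbb P(\pi^*(X)\ne\bot)$. By (1), and by (R3) at $t=0$,
$$s^*\ge\Pi^*=\Phi(\theta)/\theta\ge(1-\theta)\gamma/\theta\ge\kappa^3 .$$
By (R1), $\pi^*$ errs with probability $\alpha s^*\in[\alpha\kappa^3,\alpha]$.

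**Step 2: a binomial shift bound.** If $M\sim\mathrm{Bin}(k,p)$ with $0<p<1$, and $f:\mathbb Z\to\mathbb R$, then
$$|\mathbb E f(M+2)-\mathbb E f(M-2)|\le4\Big(\frac{2\,\mathbb E[f(M+2)^2+f(M-2)^2]}{(k+1)p(1-p)}\Big)^{1/2}.\tag{6}$$

To prove this, let $\mu$ be the mass function of $M$. Then $\nu_l=p\mu_{l-1}+(1-p)\mu_l$ is the mass function of $\mathrm{Bin}(k+1,p)$. We have
$$\mu_{l-1}-\mu_l=\nu_l\,\frac{l-(k+1)p}{(k+1)p(1-p)},\qquad (\sqrt{\mu_{l-1}}+\sqrt{\mu_l})^2\ge\nu_l .$$
Hence
$$\sum_l(\sqrt{\mu_{l-1}}-\sqrt{\mu_l})^2\le\frac1{(k+1)p(1-p)}.$$
By the triangle inequality, a shift by four multiplies this $\ell^2$ distance by at most four. Cauchy–Schwarz applied to $\sum_lf(l)(\mu_{l-2}-\mu_{l+2})$ gives (6).

**Step 3: calibration and test errors agree to second order.** We show that
$$|\mathbb E\,e_1(\tau)-\mathbb E\,e_{n+1}(\tau)|\le C\psi^2 .\tag{7}$$

Delete units $1$ and $n+1$, and put
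$$G^\circ(t)=\frac{V(t)-e_1(t)}{n+1}-\frac{\alpha(R(t)-s_{n+1}(t))}m .$$
Then $|G-G^\circ|\le2/(n+1)$.

Let $J=[\theta-h,\theta+h]$. For an integer $l$, let $\sigma_l$ be the first $t\in J$ with $G^\circ(t)+l/(n+1)>0$, or $\theta+h$ if there is none. On $\Omega$ we have $\sigma_2\le\tau\le\sigma_{-2}$. Also $|\sigma_{\pm2}-\theta|\le\zeta$ always: on $\Omega$ by (5), and off $\Omega$ because $h\le\zeta$.

Let $\Lambda(t)$ be the expected number of action changes of one unit in $[0,t]$, minus the corresponding number for $[0,\theta]$. It is continuous because $\xi_i$ has a density. By (4) and (R2), $|\Lambda(t)|\le|\mathcal I|\,b(t)/\kappa$. Hence
$$\mathbb E\,\Lambda(\sigma_{\pm2})^2\le C\psi^2 .$$

The two deleted units have the same law and are independent of $(\sigma_2,\sigma_{-2})$. So $\mathbb E\,e_1(\sigma_2)=\mathbb E\,e_{n+1}(\sigma_2)$. On $\Omega$, either unit's error indicator can differ between $\sigma_2$ and $\tau$ only if that unit changes action in $[\sigma_2,\sigma_{-2}]$. The left side of (7) is therefore at most
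$$2\,\mathbb E[\Lambda(\sigma_{-2})-\Lambda(\sigma_2)]+2\,\mathbb P(\Omega^c).\tag{8}$$

Call a unit *frozen* if $\Delta(X_i)>3h$. By (4), a frozen unit uses $\pi^*$ throughout $J$. By (R2), a unit is unfrozen with probability at most $\min(\alpha\kappa^3,1-\alpha)/2$. Thus $p=\mathbb P(\pi^*\text{ errs}\mid\text{frozen})$ satisfies
$$p\ge\alpha\kappa^3/2,\qquad 1-p\ge(1-\alpha)/2 .$$

Condition on the remaining test units, on which of the units $2,\dots,n$ are frozen, and on all data of the unfrozen ones. If $k$ of these units are frozen, the number $M$ of frozen units that err is $\mathrm{Bin}(k,p)$.

On $J$, the process $G^\circ$ is now a fixed function plus $M/(n+1)$. So $\Lambda(\sigma_l)=f(M+l)$ for a fixed function $f$. Apply (6) conditionally, then Cauchy–Schwarz. Since $k$ is binomial with $n-1$ trials and success probability at least $1/2$, we have $\mathbb E[1/(k+1)]\le2/n$. This gives
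$$\mathbb E[\Lambda(\sigma_{-2})-\Lambda(\sigma_2)]\le C\psi/\sqrt n\le C\psi^2 .$$
Together with (8), this proves (7).

**Step 4: the regret.** Let $A_j$ be the final actions, and let $Q=(\alpha R-W)/m$ be computed from them.

Since $R(t)$ is nondecreasing, on $\Omega$ the crossing is caused by one new calibration error. Hence $0<G(\tau)\le1/(n+1)$, and
$$|Q-\{V(\tau)/n-W(\tau)/m\}|\le2/n\quad\text{on }\Omega .$$
By symmetry and (7), $|\mathbb EQ|\le C\psi^2$. Also $|Q|\le2\omega$ on $\Omega$.

We have $\Phi(\theta)=\theta\Pi^*$ and $\mathbb E\,m^{-1}\sum_{j>n}c(X_j,A_j)=-\mathbb EQ$. Therefore
$$\theta(\Pi^*-\mathrm{Pow})=\mathbb E\Big[\frac1m\sum_{j>n}\{\ell_\theta(X_j,\pi^*(X_j))-\ell_\theta(X_j,A_j)\}\Big]+(1-\theta)\,\mathbb EQ .$$
On $\Omega$, $b(\tau)\le3\zeta$, so each summand is at most $3\zeta\,\mathbf 1\{\Delta(X_j)\le3\zeta\}$. Their average is at most $3\zeta(3\zeta/\kappa+\omega)\le C\zeta^2$. Off $\Omega$ the summands are at most 1. The regret bound follows.

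**Step 5: the FCR.** On $\Omega$, (4) gives $|R/m-s^*|\le\omega+3\zeta/\kappa\le C\zeta$. By Markov's inequality, outside an event of probability $C\psi^2$, both $\Omega$ and $R/m\ge s^*/2$ hold. There,
$$\alpha-\frac WR=\frac Q{R/m}=\frac Q{s^*}+O(\zeta^2).$$
Taking expectations gives $\alpha-\mathrm{FCR}\le C\psi^2$. ∎

## 5. Proof of Theorem 3

Write $S=\{1,2\}$ and $L=\{1,3,4\}$. Let $X=(x,k)$, with $x$ uniform on $[0,1]$ and $k$ independently uniform on $\{\pm1,\dots,\pm B\}$. Take $B=1$ unless stated otherwise. A function $q$ defines a law by
$$\mathbb P(Y=2\mid X)=\alpha/2,\qquad \mathbb P(Y=3\mid X)=\mathbb P(Y=4\mid X)=q(X)/2 .$$
Then $S$ earns $1/2$ and errs with probability $q$, while $L$ earns $1/3$ and errs with probability $\alpha/2$. In particular $\gamma\ge\alpha/2$.

Let $P_0$ correspond to $q_0(x)=\alpha(1+2x)$. Below, $c_0$ denotes positive constants depending only on $\alpha$.

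### 5.1 Three tools

**A Lagrangian identity.** Let $A$ be the action of a valid procedure on a uniformly chosen test unit, and let $\mathrm{err}$ be its error probability. Since $R\le m$, we have $\mathrm{err}\le\mathrm{FCR}\le\alpha$. Put
$$v(S)=\frac12-\frac{q}{9\alpha},\qquad v(L)=\frac5{18},\qquad v(\bot)=0 .$$
Then
$$\mathrm{Pow}=\mathbb E\,v(A)+\mathrm{err}/(9\alpha).\tag{9}$$

Under $P_0$, $v(S)-v(L)=(1-2x)/9$. The policy $\pi^*$ that uses $S$ for $x\le1/2$ and $L$ otherwise has error probability $\alpha$. It maximizes $r-c/(9\alpha)$, so $\Pi^*=5/12$. Consequently, under $P_0$,
$$\Pi^*-\mathrm{Pow}=\mathbb E[v(\pi^*(X))-v(A)]+\frac{\alpha-\mathrm{err}}{9\alpha}.\tag{10}$$
Both terms are nonnegative. The integrand is at least $|1-2x|/9$ when $A\ne\pi^*(X)$, and at least $5/18$ when $A=\bot$.

**Change of measure.** Suppose $\alpha\le q\le3\alpha$ and $0<\varepsilon\le\alpha/2$. A prime denotes the law with $q+\varepsilon$ in place of $q$. The model given to the procedure stays the same.

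The likelihood ratio of one calibration pair is $1+z$, where $\mathbb Ez=0$ and $|z|\le2\varepsilon/\alpha$. Hoeffding's lemma gives $\mathbb E(1+z)^p\le\exp(2p^2\varepsilon^2/\alpha^2)$ for $p>1$. By Hölder's inequality, every nonnegative statistic $T$ of the observed data satisfies
$$\mathbb E'T\le\exp(2np\varepsilon^2/\alpha^2)\,\|T\|_{p/(p-1)}.\tag{11}$$

Take $\varepsilon=\varepsilon_n:=\alpha/(2\sqrt{n\log n})$ and $p=1+\log n$. For an event $E$ determined by the observed data and the randomization, (11) gives $\mathbb P(E)\ge(\mathbb P'(E)/e)^{1+1/\log n}$. Thus
$$\mathbb P'(E)\ge\varepsilon_n/10\quad\Longrightarrow\quad\mathbb P(E)\ge c_0\varepsilon_n .\tag{12}$$

**Hidden signs.** Let $q_b$ be either $q_0$ or the constant $2\alpha$, and give the procedure the model defined by $q_b$. Let the true law have $q=q_b+\delta\varsigma_k$. Here $\varsigma_1,\dots,\varsigma_B$ are independent fair signs and $\varsigma_{-k}=-\varsigma_k$. The model error is $\delta$, and $\Pi^*$ does not depend on the signs.

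The chosen test unit's value of $|k|$ occurs in the calibration sample with probability at most $n/B$. Otherwise its sign is independent of the observed data. So, averaged over the signs, the error probability computed with $q_b$ is at most $\alpha+n/B$.

Apply (9) with $q_b$. For some choice of signs,
$$\mathrm{Pow}\le\frac n{9\alpha B}+\begin{cases}5/12,&q_b=q_0,\\ 7/18,&q_b=2\alpha.\end{cases}\tag{13}$$
We may take $B$ as large as we wish.

### 5.2 Part (a)

Let $q=q_0+\delta\varsigma_k$. Consider the policy that uses $S$ when $q\le q^*:=2\alpha(1+w)$, and $L$ otherwise. It uses $S$ exactly when $x\le\frac12+w-\varsigma_k\delta/(2\alpha)$. For $0\le w\le1/4$, integration gives the error probability
$$\alpha+\alpha w(3/2+w)-\delta^2/(4\alpha).$$
This equals $\alpha$ for some $w\in[\delta^2/(8\alpha^2),\,1/24]$. Fix that $w$.

*Regularity.* Define $\theta$ by $\theta/6=(1-\theta)(q^*-\alpha/2)$. Then
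$$\ell_\theta(X,S)-\ell_\theta(X,L)=(1-\theta)(q^*-q),\qquad \ell_t(X,L)\ge\alpha/2\ \text{ for all }t.$$
So the policy maximizes $\ell_\theta$, and (R1) holds. Hence $\Pi^*=5/12+w/6$.

The density of $q(X)$ is at most $1/(2\alpha)$, which gives (R2). The density equals $1/(2\alpha)$ on $[3\alpha/2,5\alpha/2]$. Moreover,
$$\Phi(t)=t/3+(1-t)\alpha/2+\mathbb E\big(t/6-(1-t)(q-\alpha/2)\big)_+ .$$
So $\Phi''(t)=1/(72\alpha(1-t)^3)$ on a neighbourhood of $\theta$ whose radius depends only on $\alpha$. The function $\Phi(t)-t\Pi^*$ is convex, nonnegative and zero at $\theta$, and (R3) follows.

All these laws, including $P_0$, are therefore $\kappa$-regular for a single $\kappa=\kappa(\alpha)$.

*The term $\delta^2$.* Compare $\Pi^*\ge5/12+\delta^2/(48\alpha^2)$ with (13), taking $B$ large.

*The term $1/n$.* Work at $P_0$ with the exact model. Let
$$T=\mathbb P(A\ne\pi^*(X)\mid\text{calibration sample}).$$
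The variable $|1-2x|$ is uniform on $[0,1]$ and independent of the calibration sample. So (10) gives regret at least $\mathbb ET^2/18$.

Take $\varepsilon=\alpha/(2\sqrt n)$. The feature law is unchanged under $q_0+\varepsilon$, so $T$ is the same function of the calibration sample. Under that law $\pi^*$ errs with probability $\alpha+\varepsilon/2$, while $A$ errs with probability at most $\alpha$. Hence $\mathbb E'T\ge\varepsilon/2$. By (11) with $p=2$, $\mathbb ET^2\ge c_0/n$.

The larger of the two lower bounds is at least half their sum, which proves (a).

### 5.3 Part (b)

*The term $\delta$.* Let $q=2\alpha+\delta\varsigma_k$. Use $S$ on a set of probability $\alpha/(3\alpha-2\delta)\le1/2$ on which $\varsigma_k=-1$, and use $L$ elsewhere. The error probability is $\alpha$, so $\Pi^*\ge7/18+\delta/(27\alpha)$. Compare this with (13).

*The term $(n\log n)^{-1/2}$.* Let $q\equiv\alpha$, with the exact model. Then $\Pi^*=1/2$, and the regret is at least $\mathbb P(A\ne S)/6$. Validity at $q+\varepsilon_n$ gives $(\alpha+\varepsilon_n)\mathbb P'(A=S)\le\alpha$, so $\mathbb P'(A\ne S)\ge\varepsilon_n$. Apply (12).

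### 5.4 Part (c)

Let $\beta$ be the error probability of the candidate set under $P_0$. Let $p_S$ be the probability that the candidate is $S$. Then $\mathrm{err}\le\beta$.

If $\beta\le\alpha-\varepsilon_n/20$, the second term of (10) proves the claim.

Otherwise, the bound $\beta\le\alpha/2+(5\alpha/2)p_S$ forces $p_S\ge3/20$. The candidate does not use calibration labels, so its joint law with $X$ is unchanged under $q_0+\varepsilon_n$. Under that law it errs with probability
$$\beta+p_S\varepsilon_n\ge\alpha+\varepsilon_n/10 .$$
Validity forces $\mathbb P'(A=\bot)\ge\varepsilon_n/10$. By (12), $\mathbb P(A=\bot)\ge c_0\varepsilon_n$. The first term of (10) now proves the claim. ∎

## 6. The FCR lower bound for SCIP

Assume the trust scores are distinct. SCIP applies the Benjamini–Hochberg (BH) procedure at level $\alpha$ to
$$p_j=(B_j+U_j)/(n+1).$$
Here $B_j$ counts the calibration units whose candidate errs and whose trust score exceeds that of test unit $j$. The $U_j$ are independent uniforms.

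Suppose candidates err independently with probability $\pi_0$, and $\alpha<n\pi_0/(n+1)$. Theorem 2 of [1] asserts that
$$\mathrm{FCR}\ge\alpha-m\alpha\exp\{-2n(n\pi_0/(n+1)-\alpha)^2\}.\tag{14}$$
Its proof treats the $p_j$ as ordered by trust score. Independent $U_j$ can reverse that order.

**Proposition 4.** *Inequality (14) is false in general. For exchangeable data and distinct trust scores, SCIP satisfies*
$$\mathrm{FCR}\ge\mathbb E\min\Big(\alpha,\frac{N_0}{n+1}\Big)-\mathbb E\min\Big(\alpha,\frac m{(n+1)\max(R,1)}\Big),$$
*where $N_0$ is the number of erring candidates among $n+1$ units.*

**Proof.** *Counterexample.* Take $\alpha=0.1$, $n=14$, $m=2$, $\pi_0=1$, and i.i.d. continuous trust scores. Each $p_j$ is uniform, and the FCR is the probability of any selection. So
$$\mathrm{FCR}=\alpha-\mathbb P(\text{both }p_j\le\alpha/2)+\mathbb P(\text{both }p_j\in(\alpha/2,\alpha]).$$
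The pair of counts $B_j$ takes each value $(b,b')\in\{0,\dots,14\}^2$ with probability $(1+\mathbf 1\{b=b'\})/240$. On the scale $15p_j$, the two thresholds are $3/4$ and $3/2$. The two probabilities above are therefore
$$\frac{2(3/4)^2}{240}=\frac{9/8}{240},\qquad \frac{2(1/4)^2+2(1/2)^2+2(1/4)(1/2)}{240}=\frac{7/8}{240}.$$
Thus $\mathrm{FCR}=0.1-1/960$, whereas (14) asserts $\mathrm{FCR}>0.1-10^{-9}$. By continuity, (14) also fails for $\pi_0$ slightly below 1.

*The replacement bound.* Fix a test unit $j$. Use the $\sigma$-field $\mathcal G$ from Theorem 1, enlarged by the $U_{j'}$ with $j'\ne j$. Count $N_0$ among the units $1,\dots,n,j$.

For $j'\ne j$, let $\tilde B_{j'}$ count the erring units among $1,\dots,n,j$ whose trust score exceeds that of $j'$. Put
$$\tilde p_j=0,\qquad \tilde p_{j'}=\frac{(\tilde B_{j'}-1)_++U_{j'}}{n+1}.$$
Let $\tilde R$ be the number of BH selections from $\tilde p$. It is $\mathcal G$-measurable. Since $\tilde p\le p$ coordinatewise and $\tilde p_j=0$, we have $\max(R,1)\le\tilde R\le m$.

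Suppose $j$ errs. A test unit with a lower trust score than $j$ has $p_{j'}=\tilde p_{j'}$. One with a higher score has $p_{j'}\le p_j+1/(n+1)$.

Now suppose also that $p_j\le z:=\alpha\tilde R/m-1/(n+1)$. Then every index selected from $\tilde p$ has $p$-value at most $\alpha\tilde R/m$. Hence $R=\tilde R$ and $j$ is selected.

Given $\mathcal G$, the event that $j$ errs and $p_j\le z$ has probability $\min(z_+,N_0/(n+1))$. The conditional contribution of $j$ to the FCR is therefore at least
$$\frac{\min(z_+,N_0/(n+1))}{\tilde R}\ge\frac1m\Big[\min\Big(\alpha,\frac{N_0}{n+1}\Big)-\min\Big(\alpha,\frac m{(n+1)\tilde R}\Big)\Big].$$
Use $\tilde R\ge\max(R,1)$, take expectations, and sum over $j$. ∎

The upper bound in [1, Theorem 1] is not affected.

## 7. Limitations

The procedure is randomized. The fast rate is proved only for finite $\mathcal I$. Without regularity, the upper and lower bounds for finite $\mathcal I$ match when $\delta\ge n^{-1/2}$, and otherwise differ by at most a factor of order $\sqrt{\log n}$. As in [1], power is compared with the marginal-FCR oracle, although the error guarantee is for the FCR itself.
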